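\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemmaA}{Lemma \ref{lemma:euler}}
\newtheorem*{lemmaB}{Lemma \ref{lemma:disjoint}}
\newtheorem*{lemmaC}{Lemma \ref{lemma:agree}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Period three actions on the three-sphere and the Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Maher and Rubinstein that every free action of $\Z_3$ on $S^3$ is conjugate to a linear one. If there were no invariant unknot, an Euler class would extend to an isotopy invariant which distinguishes a small ball from its complement.
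\end{abstract}

\section{Introduction}

\subsection{Background}

Our aim is a short proof of the following theorem of Maher and Rubinstein \cite{mr}. We recall its history first, and then describe the argument.

\begin{theorem}\label{theorem:main}
Let $g$ be a diffeomorphism of $S^3$ of order three with no fixed points. Then $g$ is conjugate by a diffeomorphism to an element of $SO(4)$. Equivalently, $S^3/\langle g\rangle$ is diffeomorphic to a lens space.
\end{theorem}

This is one case of the spherical space form conjecture, which asserts that all free actions of finite groups on $S^3$ are linear up to conjugacy. Livesay \cite{livesay} settled the group of order two by intersecting a moving $2$-sphere with its image. Further groups of even order were treated by Rice \cite{rice}, Ritter \cite{ritter}, Rubinstein \cite{rubinstein} and Myers \cite{myers}, among others. Maher and Rubinstein reached order three by a minimax argument over generalised sweepouts, and Maher \cite{maher} carried their method over to actions on lens spaces.

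The whole conjecture is now a consequence of Perelman's work on Ricci flow with surgery; see \cite{mt}. That proof and the one in \cite{mr} are the only established proofs of Theorem \ref{theorem:main} known to us. We quote no result from either. Apart from textbook topology, we use only the list of moves in a generic regular homotopy of a surface.

\subsection{Outline}

It is enough to find an unknotted circle invariant under $G=\langle g\rangle$. Suppose that there is none, and write $L=S^3/G$.

Let $B\subset S^3$ be a region bounded by a union of spheres $S$, and let $f$ be the signed distance to $S$. The three translates of $f$ form a section of a rank three vector bundle over $L$, and the zeros of this section come from the \emph{triple points} $S\cap gS\cap g^2S$. If there are no triple points, the planes orthogonal to the section have an Euler class $e(B)\in H^2(L;\Z)\cong\Z_3$. A small ball and its complement give the two different non-zero classes.

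We extend $e$ to regions which do have triple points. The translates of $S$ cut one another into faces, some of which are discs with no corners or with two. Pushing $S$ across such a \emph{small face} $A$ gives a simpler region $B_A$, and we put $e(B)=e(B_A)$. We show that this is well defined and does not change under isotopy of $B$. This is absurd, because a small ball is isotopic to its complement.

\subsection{The main argument}

The proof is an induction, given in Section \ref{section:main}, which rests on three lemmas. Section \ref{section:euler} constructs the Euler class and so starts the induction. Section \ref{section:disjoint} finds a small face away from any tangency between two translates of $S$, which gives invariance under isotopy. Section \ref{section:agree} shows that all small faces give the same value, unless the translates of two of them close up into a ring of six bigons. Such a ring contains an invariant unknot.

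\subsection{Acknowledgements and comparison with earlier work}

The geometric ingredients are due to Maher and Rubinstein. From \cite{mr} we take the study of three translates of a union of spheres, the signs of triple points, the removal of double curves and bigons, and essentially the same complexity. Lemma \ref{lemma:disjoint} is a version of their Lemma 5.1. Sorting pairs of bigons by their common vertices is also their idea, as is the unknot of Lemma \ref{lemma:hexagon}. The induction follows the pattern of Newman's diamond lemma \cite{newman}, which Hog-Angeloni and Matveev \cite{hm} have applied to $3$-manifolds. Making a section from the translates of a function is the usual device in theorems of Borsuk--Ulam type \cite{matousek}.

What is new is the invariant $e$, and the way in which overlapping bigons are compared. There are three savings.
\begin{itemize}
\item We simplify one region at a time, and never modify a sweepout. Generalised sweepouts, modification neighbourhoods, compound moves and the reordering of local maxima \cite[Sections 2 and 3]{mr} are not needed.
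\item The Euler class replaces the move by move proof in \cite[Section 4]{mr} that triple points must occur.
\item Two bigons with a common vertex can both be removed by moving the same sheet relative to a single arc. Together with a chain of four bigons in the last case, this replaces the case analysis of \cite[Section 6]{mr}. We need no distinction between coplanar and orthogonal bigons, no boundary patterns or saddle reducibility, and no sequences of pictures.
\end{itemize}

\section{Preliminary definitions}

\subsection{Standard actions}

Fix $g$ as in Theorem \ref{theorem:main}. It preserves orientation, because its order is odd. The images of a set under the elements of $G$ are its \emph{translates}. A set is \emph{displaced} if its three translates are disjoint. We begin with a well known criterion.

\begin{lemma}\label{lemma:standard}
If some smooth unknot is invariant under $G$, then $g$ is conjugate to an element of $SO(4)$.
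\end{lemma}

\begin{proof}
An invariant tubular neighbourhood of the unknot splits $S^3$ into two invariant solid tori. The quotient of each is orientable and irreducible, and is bounded by a torus whose fundamental group does not inject. By the loop theorem each quotient is a solid torus. Thus $L$ has a Heegaard splitting of genus one and fundamental group $\Z_3$, so it is diffeomorphic to a lens space. A lift of this diffeomorphism is the required conjugacy.
\end{proof}

\subsection{General position}

\begin{definition}\textsl{Bodies.}
A \emph{body} is a compact smooth $3$-dimensional submanifold $B\subset S^3$ whose boundary $S$ is a union of $2$-spheres. It need not be connected. We write $S_i=g^iS$, so that $S_0=S$. A \emph{triple point} is a point of $S_0\cap S_1\cap S_2$. We identify bodies which differ by an equivariant isotopy of $S^3$.
\end{definition}

\begin{definition}\textsl{Generic bodies and complexity.}
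A body is \emph{generic at a point} if the normals to those $S_i$ which pass through the point are linearly independent. It is \emph{generic} if this holds everywhere. In that case the components of the intersections $S_i\cap S_j$, for $i\neq j$, are circles, called \emph{double curves}. The triple points divide the double curves on which they lie into arcs, called \emph{edges}. The \emph{complexity} of a generic body is the pair
\[
(\text{number of triple points},\ \text{number of double curves}),
\]
with the lexicographic order.
\end{definition}

\begin{definition}\textsl{Tame isotopy.}
An isotopy of a body is \emph{tame} if at all times the body is generic at each of its triple points. Tangencies elsewhere are allowed. The number of triple points is constant during a tame isotopy.
\end{definition}

We use the following standard description of regular homotopies; see \cite{goryunov,hk,nowik}.

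\begin{theorem}\label{theorem:moves}
Consider a regular homotopy between two self-transverse immersions of a closed surface in a $3$-manifold. After an arbitrarily $C^\infty$-small perturbation fixing its ends, it is self-transverse except at finitely many times. At each such time transversality fails at one point of the $3$-manifold. Near that point, in suitable coordinates $(u,v,w)$ depending on a time parameter $\lambda$, the sheets have one of these forms:
\[
\begin{array}{ll}
\text{tangency move:} & w=0,\quad w=u^2\pm v^2+\lambda;\\
\text{triple point move:} & v=0,\quad w=0,\quad w=v+u^2+\lambda;\\
\text{quadruple point move:} & u=0,\quad v=0,\quad w=0,\quad w=u+v+\lambda.
\end{array}
\]
Apart from these local moves, the image changes by ambient isotopy.
\end{theorem}

An isotopy of $B$ projects to a regular homotopy of $S$ in $L$, which is self-transverse exactly when $B$ is generic. A small perturbation of it lifts to an isotopy of $S$, and hence of $B$. There are no quadruple points, because $S$ is embedded and the covering has degree three. Therefore \emph{isotopic generic bodies are related by finitely many tangency moves and triple point moves}, each performed along one orbit. Tameness survives small perturbations, so \emph{tamely isotopic generic bodies are related by tangency moves alone}.

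\subsection{Orientations}

\begin{lemma}\label{lemma:sign}
The two ends of an edge lie in different orbits.
\end{lemma}

\begin{proof}
Let $n_i$ be the outward normal of $g^iB$, and give a triple point the sign of the frame $(n_0,n_1,n_2)$. The map $g$ preserves orientation and permutes the three surfaces cyclically, so it preserves signs. A double curve of $S_i\cap S_j$ alternately enters and leaves the third translate of $B$, so the signs alternate along it.
\end{proof}

\subsection{Small faces}

\begin{definition}\textsl{Caps and bigons.}
Let $A$ be a closed disc in one of the $S_i$, whose interior misses the other two surfaces, and suppose that $B$ is generic at every point of $A$. We call $A$ a \emph{cap} if its boundary is a double curve without triple points. We call it a \emph{bigon} if its boundary consists of two edges, one in each of the other two surfaces; their common ends are its \emph{vertices}. A \emph{small face} is a cap or a bigon.
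\end{definition}

Distinct small faces can meet only in their boundaries. If they do meet, then either they are caps with the same boundary, or they are bigons whose intersection is a union of vertices and edges. By Lemma \ref{lemma:sign}, it follows that every small face is displaced.

Three double curves pass through each triple point, and a bigon with a vertex there has edges on two of them. So \emph{if two bigons share a vertex, some double curve through that vertex contains an edge of each}.

\begin{definition}\textsl{Lunes.}
Put $a=S\cap S_1$ and $b=S\cap S_2$. A \emph{lune} is a disc in $S$ bounded by an arc of $a$ and an arc of $b$. Other parts of $a$ and $b$ may cross it.
\end{definition}

\begin{lemma}\label{lemma:lune}
If $B$ is generic at every point of a lune, then the lune contains a small face.
\end{lemma}

\begin{proof}
Among the finitely many discs in the lune which are lunes or are bounded by a double curve, choose a minimal one $A$. A component of $a\cap\operatorname{int}A$ is either a circle, or an arc with both ends on $b\cap\partial A$. A circle would bound a smaller disc, and an arc would cut off a smaller lune. So $a$ misses the interior of $A$, and likewise so does $b$. There are no triple points on $\partial A$ other than corners, since at such a point $a$ or $b$ would enter $A$. Thus $A$ is a small face.
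\end{proof}

\begin{corollary}\label{corollary:four}
If $B$ is generic, then a sphere of $S$ which contains a triple point contains at least four small faces.
\end{corollary}

\begin{proof}
The circle of $a$ through the triple point bounds two discs in the sphere. In each of them, an arc of $b$ divides the disc into two lunes.
\end{proof}

\subsection{Modifying bodies}\label{section:modify}

\begin{definition}\textsl{Reduction.}
Let $A$ be a small face. Replace it by a translate which lies in $S_1$ or $S_2$, and which has an edge, or its whole boundary, on $S$. Then $A$ lies on one side of $S$. Take a thin regular neighbourhood of $A$ in that side, meeting each of the surfaces and double curves in a regular neighbourhood of its intersection with $A$. Transfer it to the other side, and round the corners. The result $B_A$ is the \emph{reduction} of $B$ along $A$.
\end{definition}

The change takes place in a displaced neighbourhood $U$ of $A$, so $S_1$ and $S_2$ do not change inside $U$.

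If $A$ is a cap, then $U$ can be chosen to miss one of $S_1,S_2$. The reduction compresses a sphere of $S$ into two spheres. It removes the three translates of $\partial A$, and leaves the other double curves as they were.

If $A$ is a bigon, the reduction is an isotopy which pushes $S$ across $A$, and it removes six triple points. There are two translates of $A$ that we could have used, or equivalently two sheets that we could push across $A$ itself. The results are the same. Indeed, near $A$ the sheets can be written $v=0$, $w=0$ and $w=1-u^2$, with $A$ in the first. We either lower the third sheet by a bump function $\rho(u,v)$, or raise the second by $\rho$. The results differ by the shear $w\mapsto w+\rho(u,v)$, cut off away from these two sheets and extended equivariantly.

In both cases, if $B$ is generic then $B_A$ is a generic body of lower complexity, and it depends only on $B$ and the orbit of $A$.

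\begin{definition}\textsl{Boxes.}
A \emph{box} for a generic body is a displaced open set $U$, with coordinates $(u,v,w)\in\R^3$, in which $S_1\cap S_2$ is the $u$-axis and $S$ is a graph $w=\varphi(u,v)$.
\end{definition}

Changing $\varphi$ on a compact set changes $B$ by an isotopy, during which $S_1$ and $S_2$ stay still in $U$. The triple points in $U$ are the zeros of $\varphi(u,0)$, and the body is generic at one of them exactly when the zero is simple.

\begin{lemma}\label{lemma:box}
Let $\varphi_0$ and $\varphi_1$ agree with $\varphi$ outside a compact set. Suppose that $\varphi_0(u,0)$ and $\varphi_1(u,0)$ have the same finite number of zeros, all simple. Then the corresponding bodies are tamely isotopic.
\end{lemma}

\begin{proof}
Compose $\varphi_0$ with a compactly supported isotopy of the $(u,v)$-plane which preserves the $u$-axis, so as to slide its zeros on the axis to those of $\varphi_1$. The two functions now have the same sign everywhere on the axis, and their $u$-derivatives have the same sign at each zero. The linear interpolation between them is therefore tame.
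\end{proof}

Reduction along a bigon $A$ is the Whitney move which cancels two intersections of $S$ with the curve $k=S_1\cap S_2$. Inside a displaced set, any isotopy of $S$ which keeps it transverse to $k$ is tame. So, by uniqueness of regular neighbourhoods, $B_A$ is determined up to tame isotopy by $S$, $k$ and $A$ alone, and we may first move $A$ by an isotopy of that displaced set which preserves $S$ and $k$. In particular:
\begin{quote}
$(*)$ If a bigon $A$ is the region of the plane $v=0$ in a box which lies between the axis and the graph, from one zero of $\varphi(u,0)$ to the next, then up to tame isotopy $B_A$ is obtained by changing $\varphi$ on a compact set so as to remove these two zeros.
\end{quote}

\section{Reduction to three lemmas}\label{section:main}

We seek a function $e$ on generic bodies with the following two properties.
\begin{itemize}
\item[(R)] $e(B)=e(B_A)$ for every small face $A$ of $B$.
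\item[(I)] $e(B)=e(B')$ whenever $B$ and $B'$ are tamely isotopic.
\end{itemize}
Here we deduce Theorem \ref{theorem:main} from three lemmas, whose proofs occupy the rest of the paper.

\begin{lemmaA}
On generic bodies without triple points there is a function $e$, with values in $H^2(L;\Z)$, which satisfies {\rm(R)} and {\rm(I)}. It takes different values on a displaced ball and on the closure of its complement.
\end{lemmaA}

\begin{lemmaB}
If a body has triple points at the moment of a tangency move, then it has a small face whose translates miss the points of tangency.
\end{lemmaB}

\begin{lemmaC}
Suppose that there is no invariant unknot, and let $B$ be a generic body with triple points. Suppose that $e$ is defined and satisfies {\rm(R)} on generic bodies of lower complexity than $B$, and satisfies {\rm(I)} on those with fewer triple points. Then $e(B_A)$ is the same for all small faces $A$ of $B$.
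\end{lemmaC}

\begin{proposition}\label{proposition:extend}
If there is no invariant unknot, then the function of Lemma \ref{lemma:euler} extends to all generic bodies so as to satisfy {\rm(R)} and {\rm(I)}.
\end{proposition}

\begin{proof}
Let $n>0$, and suppose that the extension has been made to bodies with fewer than $n$ triple points.

\medskip\noindent\textbf{Step 1.} \textsl{Define $e$ on bodies with $n$ triple points.}

We use induction on the number of double curves. Such a body $B$ has a small face $A$, by Corollary \ref{corollary:four}, and we put $e(B)=e(B_A)$. By Lemma \ref{lemma:agree} the choice of $A$ does not matter, so (R) holds for $B$.

\medskip\noindent\textbf{Step 2.} \textsl{Verify {\rm(I)} for these bodies.}

By Theorem \ref{theorem:moves} it suffices to compare the bodies $B^-$ and $B^+$ on the two sides of a tangency move. We use induction on the number of components of $S\cap S_1$ at the moment of tangency.

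Let $A$ be the face given by Lemma \ref{lemma:disjoint}. The move can be confined to an arbitrarily small neighbourhood of the points of tangency. So $A$ is a small face of both $B^-$ and $B^+$, and the reductions $B^-_A$ and $B^+_A$ again differ by a tangency move. If $A$ is a bigon, they have fewer than $n$ triple points. If $A$ is a cap, then $S\cap S_1$ has lost a component. In either case induction and (R) give
\[
e(B^-)=e(B^-_A)=e(B^+_A)=e(B^+).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Suppose that there is no invariant unknot, and extend $e$ by Proposition \ref{proposition:extend}. By (I), it is unchanged by tangency moves.

Consider a triple point move, and choose the lift of its local model in which the third sheet belongs to $S$. This gives a box with $\varphi=v+u^2+\lambda$. For $\lambda<0$ we have a body $B$ with a bigon $A$ in the plane $v=0$. The body $B'$ on the other side of the move is obtained by raising $\varphi$ on a compact set until it has no zeros on the axis. By $(*)$ and Lemma \ref{lemma:box}, $B'$ is tamely isotopic to $B_A$. Hence $e(B')=e(B_A)=e(B)$.

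It follows that $e$ takes the same value on any two isotopic generic bodies. But a small round ball is isotopic, through round balls, to the closure of its complement. This contradicts Lemma \ref{lemma:euler}. So there is an invariant unknot, and Lemma \ref{lemma:standard} applies.
\end{proof}

\section{A body without triple points has an Euler class}\label{section:euler}

\begin{lemma}\label{lemma:euler}
On generic bodies without triple points there is a function $e$, with values in $H^2(L;\Z)$, which satisfies {\rm(R)} and {\rm(I)}. It takes different values on a displaced ball and on the closure of its complement.
\end{lemma}

\begin{proof}
Let $g$ act on $\R^3$ by the rotation $(t_0,t_1,t_2)\mapsto(t_2,t_0,t_1)$. Then $E=(S^3\times\R^3)/G$ is an oriented Euclidean vector bundle over $L$, and its sections are the equivariant maps $S^3\to\R^3$. Given a body $B$, let $f$ be the signed distance to $S$, positive inside $B$. The map
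\[
\sigma_B(x)=\bigl(f(x),\,f(g^{-1}x),\,f(g^{-2}x)\bigr)
\]
is a continuous section. Its $i$th coordinate vanishes exactly on $S_i$. So if there are no triple points, $\sigma_B$ is nowhere zero, and we define $e(B)$ to be the Euler class of the oriented plane bundle $\sigma_B^\perp\subset E$. This depends only on the homotopy class of $\sigma_B$ among nowhere zero sections.

A tame isotopy creates no triple points, so it gives such a homotopy. This proves (I).

For (R), the face $A$ must be a cap. The reduction then takes place in a displaced set $U$ which misses $S_j$, for $j=1$ or $2$. On $U$, the $j$th coordinates of $\sigma_B$ and $\sigma_{B_A}$ are non-zero and have the same sign. Outside the translates of $U$, all corresponding coordinates have the same sign, and at least one is non-zero. By equivariance, the linear homotopy from $\sigma_B$ to $\sigma_{B_A}$ is nowhere zero. This proves (R).

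Let $\epsilon$ be the Euler class of the plane bundle orthogonal to the constant section $(1,1,1)$. If $B$ is a displaced ball, then $\sigma_B$ has a negative coordinate at every point, so it is linearly homotopic to $(-1,-1,-1)$ without vanishing. Thus $e(B)=-\epsilon$. The closure of the complement has section $-\sigma_B$, and class $\epsilon$. Since $H^2(L;\Z)\cong H_1(L;\Z)\cong\Z_3$, it remains to see that $\epsilon\neq0$.

If $\epsilon=0$, the plane bundle has a unit section. This is a map $\theta\colon S^3\to\R/\Z$ with $\theta(gx)=\theta(x)+\frac13$. Lift it to $\tilde\theta\colon S^3\to\R$. Then $\tilde\theta(gx)-\tilde\theta(x)$ is a constant in $\frac13+\Z$, yet its sum over an orbit is zero. This is impossible.
\end{proof}

\section{Disjoint faces for tangency moves}\label{section:disjoint}

\begin{lemma}\label{lemma:disjoint}
If a body has triple points at the moment of a tangency move, then it has a small face whose translates miss the points of tangency.
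\end{lemma}

\begin{proof}
The three points of tangency form an orbit, and none is a triple point. Just two of them lie on $S$: a point $p\in a\setminus b$ and a point $q\in b\setminus a$. By Lemma \ref{lemma:lune}, it suffices to find a lune which misses $p$ and $q$.

The component of $a$ containing $p$ is a point or a figure eight, and the other components are circles. Away from $q$, the set $b$ is a $1$-manifold transverse to $a$. Let $\gamma$ be a component of $a$ containing a triple point, and work in the sphere containing $\gamma$.

\medskip\noindent\textbf{Case 1.} \textsl{$\gamma$ is a circle.}

One of the two discs bounded by $\gamma$ misses $q$. An arc of $b$ divides this disc into two lunes, and at most one of them contains $p$.

\medskip\noindent\textbf{Case 2.} \textsl{$\gamma$ is a figure eight.}

Its loops bound discs $D$ and $D'$ which meet only at $p$. Suppose that $b$ crosses the boundary of one of these discs which does not contain $q$. Then an arc of $b$ divides that disc in two, and the part which misses $p$ is the required lune.

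Otherwise $b$ crosses only one loop, say $\partial D$, and $q\in\operatorname{int}D$. Follow $b$ out of $D$ until it first returns to $\gamma$. This gives an arc with both ends on $\partial D\setminus\{p\}$. Together with the arc of $\partial D\setminus\{p\}$ between its ends, it forms a circle. The connected set $\operatorname{int}D\cup D'$ contains $p$ and $q$, and lies on one side of this circle. The other side is the required lune.
\end{proof}

\section{All reductions agree}\label{section:agree}

\begin{lemma}\label{lemma:agree}
Suppose that there is no invariant unknot, and let $B$ be a generic body with triple points. Suppose that $e$ is defined and satisfies {\rm(R)} on generic bodies of lower complexity than $B$, and satisfies {\rm(I)} on those with fewer triple points. Then $e(B_A)$ is the same for all small faces $A$ of $B$.
\end{lemma}

Fix $B$ and $e$ as in the lemma, and write $A\sim A'$ if $e(B_A)=e(B_{A'})$. This is an equivalence relation on the small faces of $B$, and each face is equivalent to its translates. We examine four ways in which two faces can lie, and then show that these are enough.

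\subsection{Disjoint faces}

\begin{lemma}\label{lemma:commute}
If $A'$ misses every translate of $A$, then $A\sim A'$.
\end{lemma}

\begin{proof}
Each face survives the reduction along the other, and $(B_A)_{A'}=(B_{A'})_A$. Apply (R) to $B_A$ and to $B_{A'}$.
\end{proof}

\subsection{One vertex in common}

\begin{lemma}\label{lemma:vertex}
If exactly one orbit contains vertices of both of the bigons $A$ and $A'$, then $A\sim A'$.
\end{lemma}

\begin{proof}
After translating $A'$, we may suppose that $A$ has vertices $x,y$ and $A'$ has vertices $y,z$, where $x,y,z$ lie in different orbits. Then $A\cap A'=\{y\}$, and $A\cup A'$ is displaced. Some double curve $k$ contains an edge of each bigon. Translate both bigons so that $k\subset S_1\cap S_2$. The points $x,y,z$ are consecutive on $k$, the remaining edges of $A$ and $A'$ lie on $S$, and the bigons lie on opposite sides of $S$. This is the familiar picture of a cancelling pair of bridge discs.

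As we need the reductions only up to tame isotopy, we may forget $S_1$ and $S_2$ and keep only $k$, as in Section \ref{section:modify}. Turn $A'$ about $k$ near $y$, if necessary, so that the two edges on $S$ join smoothly. Then $A\cup A'$ lies in a slightly larger smooth disc transverse to $S$, in which $k$ and $S$ appear as the axis $w=0$ and the curve $w=u^3-u$. A thin product neighbourhood of this disc is a box with $\varphi(u,v)=u^3-u$.

By $(*)$, reduction along $A$ removes the zeros $-1$ and $0$, and reduction along $A'$ removes $0$ and $1$. Each leaves one simple zero. So $B_A$ and $B_{A'}$ are tamely isotopic, by Lemma \ref{lemma:box}. They have fewer triple points than $B$, and (I) applies.
\end{proof}

\subsection{Two vertices in common}

\begin{lemma}\label{lemma:edge}
If the bigons $A$ and $A'$ share an edge, then $A\sim A'$.
\end{lemma}

\begin{proof}
We may assume that $A\neq A'$. A bigon is determined by its two edges, so they share only one. Translate both so that this edge lies in $S_1\cap S_2$. Then $A\cup A'$ is a disc with boundary on $S$ and interior disjoint from $S$. It is displaced, by Lemma \ref{lemma:sign}.

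Push $S$ across $A$. This removes both vertices, and removes from $A'$ a collar of the common edge. What is left of $A'$ is a cap of $B_A$. If we now reduce along this cap, the combined effect is to transfer a regular neighbourhood of $A\cup A'$ to the other side of $S$. This description is symmetric in $A$ and $A'$. So $B_A$ and $B_{A'}$ have a common reduction, and (R) applies.
\end{proof}

The next lemma is the only source of unknots in the proof.

\begin{lemma}\label{lemma:hexagon}
If a bigon $A$ has vertices $x,y$ and a bigon $A'$ has vertices $x,g^jy$, where $j=1$ or $2$, then there is an invariant unknot.
\end{lemma}

\begin{proof}
The six translates of $A$ and $A'$ join the six distinct points
\[
y,\quad x,\quad g^jy,\quad g^jx,\quad g^{2j}y,\quad g^{2j}x
\]
in a cycle. No two of them have the same pair of vertices, so they meet only at vertices. Choose an edge of $A$ and an edge of $A'$. The translates of these edges form an invariant simple closed curve $K$.

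Every bigon has at least one edge on $S$. Slide each edge of $K$ which is not on $S$ across its bigon. This isotopes $K$ to a simple closed curve on a sphere of $S$, so $K$ is unknotted. Finally, round the corners of $K$ equivariantly.
\end{proof}

\subsection{The remaining cases}

\begin{proof}[Proof of Lemma \ref{lemma:agree}]
Suppose that $A\not\sim A'$. By Lemmas \ref{lemma:commute} and \ref{lemma:vertex}, two inequivalent faces are either caps whose boundaries lie in the same orbit, or bigons whose vertices lie in the same two orbits. Every small face is inequivalent to at least one of $A$ and $A'$. This leaves two cases.

\medskip\noindent\textbf{Case 1.} \textsl{Every small face is a cap bounded by a translate of $\partial A$.}

Only two translates of $\partial A$ lie on $S$. On a sphere containing a triple point, each of them bounds at most one cap. This contradicts Corollary \ref{corollary:four}.

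\medskip\noindent\textbf{Case 2.} \textsl{Every small face is a bigon with vertices in $Gx\cup Gy$, where $x,y$ are the vertices of $A$.}

Translate $A'$ so that $x$ is one of its vertices. By Lemma \ref{lemma:hexagon}, the other is $y$. Some double curve $k$ contains an edge of $A$ and an edge of $A'$, and these edges are different, by Lemma \ref{lemma:edge}. So $k$ is the union of these two edges, and its only triple points are $x$ and $y$. Translate everything so that $k\subset S_1\cap S_2$.

The circles $gk$ and $g^2k$ lie on $S$. They have no triple point in common, so they are disjoint, and they bound disjoint discs in $S$. The second edge of $A$ joins $x$ to $y$ in $S$ and misses both circles, so it misses one of the two discs. Call this disc $\Delta$, and let $g^jk$ be its boundary. The only points of $Gx\cup Gy$ in $\Delta$ are $g^jx$ and $g^jy$.

The double curve which enters $\Delta$ at $g^jx$ must leave it at $g^jy$, and so divides $\Delta$ into two lunes. By Lemma \ref{lemma:lune} these contain small faces $C$ and $C'$, which must be bigons with vertices $g^jx$ and $g^jy$. At $g^jx$ they fill the two quadrants of $S$ which lie in $\Delta$. So they share an edge, and each contains a different one of the two edges of $g^jk$. These are edges of $g^jA$ and $g^jA'$. After exchanging the names $C$ and $C'$ if necessary, Lemma \ref{lemma:edge} gives
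\[
A\sim g^jA\sim C\sim C'\sim g^jA'\sim A',
\]
a contradiction.
\end{proof}

All three lemmas used in Section \ref{section:main} are now established, and with them Theorem \ref{theorem:main}.

\end{document}
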